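\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Localizing any number of overlapping beams using phase-randomized coherent states and photon number resolving detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show theoretically that one scanning photon-number-resolving detector recovers the individual profiles of any number $K$ of overlapping laser beams with independent random phases. Two equal beams then appear with full contrast even below the Sparrow limit. If the beams differ in brightness, $N$ photons locate all of them with an error of order $N^{-1/2}$, however close they are and in the presence of stray light. For thermal light of the same irradiance, we prove that every quantum measurement, including mode sorting, has a worst-case error of order at least $N^{-1/(2K)}$.
\end{abstract}

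\section{Introduction}

Imaging below the diffraction limit is most practical when it needs only laser light and a simple receiver. Pearlman \emph{et al.} scanned a photon-number-resolving detector across two non-interfering coherent beams and obtained a contrast above 60~\% at 0.9 of the Rayleigh separation \cite{AP10}. Their method deepens a dip already present in the irradiance, so it stops at the Sparrow limit \cite{CS16}. A sharper profile also need not carry more information, as Wildfeuer has stressed for interference fringes \cite{CW26}. Resolution is therefore now judged by the error with which source positions can be estimated.

For two equal incoherent sources, spatial-mode demultiplexing keeps this error finite as the separation vanishes \cite{MT16,AL26}. The advantage is much weaker for general objects. With unequal and unknown brightnesses, the quantum Cram\'er--Rao bound on the separation diverges again \cite{JR17}, and experiments now operate close to that bound \cite{YY26}. For any number of weak incoherent sources on a line, the quantum Fisher information matrix of the positions has rank at most two in the limit of small separations \cite{EB19}.

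Photon statistics offer a way around these limits. Cui \emph{et al.} observed that coincidences up to order $K$ determine the separate images of $K$ single-photon emitters, and demonstrated this for two \cite{JC13}. Related schemes have been modeled for two emitters \cite{JW20} and for about four \cite{JV23}. The result closest to ours is due to Katamadze \emph{et al.}, who showed that number-resolved detection keeps the Cram\'er--Rao bound finite at zero separation for two unbalanced single-photon emitters, with or without mode shaping \cite{KK22}. Among classical sources, blinking has been exploited \cite{TD09,DH25,SK25}, as has the difference between coherent and thermal statistics \cite{NB22}. To our knowledge, no error guarantee that holds uniformly in the separation has been proved for an arbitrary number of sources in these schemes. We obtain one with steady laser beams, together with the exact dependence of the worst-case error on photon number.

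\section{Theoretical Results}

\subsection{Setup}

We keep the scanning single-mode fiber and number-resolving detector of Ref.~\cite{AP10} and change the way the beams are combined. They share one polarization and one temporal mode per pulse, and their phases are independent, uniformly distributed, and new in every pulse. The observer neither knows nor controls the phases. We first recover the individual profiles, then bound the localization error from above and below, and finally compute the precision at zero separation.

Beam $j=1,\dots,K$ has mean photon number per pulse (brightness) $\mu_j$, center $\mathbf r_j=(x_j,y_j)$, and phase $\phi_j$. Each pulse is a coherent state with amplitude
\begin{equation}
E(\mathbf r)=\sum_{j=1}^K a_j\,\psi(\mathbf r-\mathbf r_j),\qquad a_j=\sqrt{\mu_j}\,e^{i\phi_j},
\label{field}
\end{equation}
where $\psi$ is a normalized band-limited amplitude such as that of the Airy disk. The mean irradiance is the usual incoherent sum and shows no fringes.

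A fiber at position $\mathbf u$ collects the amplitude $A=\sum_j a_jh(\mathbf u-\mathbf r_j)$, where $h\not\equiv0$ is the overlap of $\psi$ with the fiber mode, including losses. As the Fourier transform of an integrable function of compact support, $h$ is real analytic, has bounded derivatives, and vanishes at infinity. With $g=|h|^2$, beam $j$ alone would give the profile $I_j(\mathbf u)=\mu_jg(\mathbf u-\mathbf r_j)$. Stray light and dark counts add a Poisson background of mean $b\geq0$, so $k$ photons are detected with probability
\begin{equation}
p_k=\left\langle e^{-(|A|^2+b)}\,\frac{(|A|^2+b)^k}{k!}\right\rangle .
\label{pk}
\end{equation}
Angle brackets denote averages, here over the phases.

We take $K\ge2$, $g$, and $b$ as known. The unknowns are the points $\theta_j=(\mu_j,\mathbf r_j)$ of the set $X=[\mu_-,\mu_+]\times\{|\mathbf r|\leq R\}$, with $0<\mu_-<\mu_+$ and lengths in units of the Rayleigh separation. A run of $\nu$ pulses brings on average $N=\nu\sum_j\mu_j$ photons to the image plane. The letters $C$ and $c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend on neither $N$ nor the unknowns.

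\subsection{Beam Contrast}

At each fiber position, the first $K$ moments of the photon number determine the unordered list $I_1,\dots,I_K$. This is the counterpart for laser light of the reconstruction in Ref.~\cite{JC13}, with interference taking the place of antibunching.

Let $M_m=\langle|A|^{2m}\rangle$. By Eq.~(\ref{pk}), the $l$th factorial moment of $k$ is $\langle(|A|^2+b)^l\rangle$. Hence the average over pulses of
\begin{equation}
\sum_{l=0}^m\binom ml(-b)^{m-l}\,k(k-1)\cdots(k-l+1)
\label{unbiased}
\end{equation}
is an unbiased estimate $\hat M_m$ of $M_m$. If $A^m$ and its conjugate are expanded by the multinomial theorem, only diagonal terms survive the phase average. Thus $M_m=(m!)^2\sum\prod_jI_j^{n_j}/(n_j!)^2$, summed over $n_1+\dots+n_K=m$, or
\begin{equation}
\sum_{m\geq0}\frac{M_mt^m}{(m!)^2}=\prod_{j=1}^KB(I_jt),\qquad B(t)=\sum_{n\geq0}\frac{t^n}{(n!)^2}.
\label{gen}
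\end{equation}
This is the Bessel product familiar from planar random walks \cite{JK06}. In terms of the positive zeros $\zeta_l$ of $J_0$, we have $B(t)=J_0(2i\sqrt t)=\prod_l(1+4t/\zeta_l^2)$. Taking logarithms gives
\begin{equation}
\ln\sum_{m\geq0}\frac{M_mt^m}{(m!)^2}=\sum_{m\geq1}\beta_mP_mt^m,\qquad
\beta_m=\frac{(-1)^{m-1}}{m}\sum_l\left(\frac{4}{\zeta_l^2}\right)^m,
\label{log}
\end{equation}
where $P_m=\sum_jI_j^m$. No $\beta_m$ vanishes, so each $P_m$ is a polynomial in $M_1,\dots,M_m$, and conversely. For example, $P_1=M_1$, $P_2=2M_1^2-M_2$, and $P_3=(M_3-9M_1M_2+12M_1^3)/4$. By Newton's identities, the coefficients of
\begin{equation}
\chi(t)=\prod_{j=1}^K(t-I_j)
\label{chi}
\end{equation}
are polynomials in $M_1,\dots,M_K$. The roots of $\chi$ are the individual irradiances.

For two beams the result is
\begin{equation}
D\equiv3M_1^2-2M_2=(I_1-I_2)^2,\qquad \{I_1,I_2\}=\left\{\tfrac12\left(M_1\pm\sqrt D\right)\right\}.
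\end{equation}
Consider two equal Airy profiles at any nonzero separation. The image $D$ has a lobe on each side of the midpoint and is zero at the midpoint, so its peak-to-saddle contrast is 100~\%. The larger root, $\max(I_1,I_2)$, has its two highest peaks exactly at the beam centers. Neither property is lost at the Sparrow limit. These statements concern exact moments, and we next account for a finite number of photons.

\subsection{Beam Localization}

We measure the error by the distance $d(\theta,\theta')=\min_\pi\max_j|\theta_j-\theta'_{\pi(j)}|$, where $\pi$ runs over relabelings of the beams. For $1\leq q\leq K$ and $\delta>0$, let $\Theta(q,\delta)$ be the set of configurations in which any $q+1$ of the points $\theta_j$ include two that are at least $\delta$ apart. Thus $q$ limits the number of beams that may coincide in both position and brightness. The set $\Theta(K,\delta)$ contains every configuration. The set $\Theta(1,\delta)$ contains every configuration whose brightnesses differ pairwise by at least $\delta$, whatever the positions.

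Our main result is the following. \emph{Every open window of the image plane contains a finite set $U$ of fiber positions, depending only on the window, $g$, $K$, and $X$, with this property. Divide the pulses equally among these positions, and let $\hat\theta\in X^K$ be the least-squares fit to the measured $\hat M_1,\dots,\hat M_K$ on $U$. Then, for all $q$ and $\delta$,}
\begin{equation}
\left\langle d(\hat\theta,\theta)^2\right\rangle^{1/2}\leq C\,N^{-1/(2q)}\qquad\textit{for every }\theta\in\Theta(q,\delta).
\label{main}
\end{equation}
The constant depends on $\delta$, but not on the separations. The fit uses neither $q$ nor $\delta$, and the window need not be centered on the beams.

The proof has three steps. The first is to choose the scan. For $\alpha=(\mu,\mathbf r)$, write $I(\mathbf u;\alpha)=\mu g(\mathbf u-\mathbf r)$. We claim that there are a finite $U$ and a number $c_0>0$ such that, for any $2K$ points $\alpha_i$ of $X$, some $\mathbf u\in U$ satisfies
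\begin{equation}
|I(\mathbf u;\alpha_i)-I(\mathbf u;\alpha_l)|\geq c_0|\alpha_i-\alpha_l|\qquad\text{for all }i,l.
\label{scan}
\end{equation}
Let $T$ be the compact set of triples $(\alpha,\alpha',v)$ with $\alpha,\alpha'\in X$, $|v|=1$, and $\alpha'-\alpha=|\alpha'-\alpha|v$. For each triple, define
\begin{equation}
G(\mathbf u)=\int_0^1v\cdot\nabla_\alpha I\big(\mathbf u;\alpha+t(\alpha'-\alpha)\big)\,dt ,
\end{equation}
so that $I(\mathbf u;\alpha')-I(\mathbf u;\alpha)=|\alpha'-\alpha|\,G(\mathbf u)$. This function is analytic in $\mathbf u$ and continuous on $T$.

It never vanishes identically in $\mathbf u$. If $\alpha\neq\alpha'$, the two profiles differ, because the peak height fixes $\mu$ and a nonzero function that decays at infinity equals none of its translates. If $\alpha=\alpha'$ and $v=(v_0,\mathbf v)$, then $G=v_0g-\mu\,\mathbf v\cdot\nabla g$. For $v_0\neq0$ this is nonzero at the maximum of $g$. For $v_0=0$, $G\equiv0$ would make $g$ constant along lines parallel to $\mathbf v$, and hence zero.

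Now take any $n=K(2K-1)$ triples, one for each pair of points. The product of their functions $G_1,\dots,G_n$ is analytic and not identically zero, so it is nonzero at some $\mathbf u$ in the window. It stays nonzero at that $\mathbf u$ for all nearby elements of $T^n$. Finitely many such neighborhoods cover the compact set $T^n$, and we let $U$ consist of their positions. The continuous function $\max_{\mathbf u\in U}\min_i|G_i(\mathbf u)|$ then has a positive minimum $c_0$ on $T^n$, which proves Eq.~(\ref{scan}).

The second step is to show that close moments imply close configurations. Let $\theta\in\Theta(q,\delta)$ and $\theta'\in X^K$ have moment vectors $M=(M_m(\mathbf u))_{m\leq K,\,\mathbf u\in U}$ that differ in norm by at most $\eta>0$. Choose $\mathbf u$ so that Eq.~(\ref{scan}) holds for the $2K$ points of $\theta$ and $\theta'$. Let $\chi$ and $\tilde\chi$ be the two polynomials of Eq.~(\ref{chi}) at this position, and put $\sigma=c_0\delta/2$. Their coefficients are polynomials in bounded moments, so $|\chi-\tilde\chi|\leq C_1\eta$ at all complex $t$ within $\sigma$ of a root of $\chi$. Any $q+1$ roots of $\chi$ include two that are at least $2\sigma$ apart, so no point is closer than $\sigma$ to more than $q$ roots.

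Define $\rho$ by $\rho^q\sigma^{K-q}=2C_1\eta$, and suppose that $\rho\leq\sigma$. On the boundary of the union of the disks of radius $\rho$ around the roots of $\chi$,
\begin{equation}
|\chi|\geq\rho^q\sigma^{K-q}>|\chi-\tilde\chi| .
\end{equation}
By Rouch\'e's theorem, as in the classical proof of the continuity of roots, each connected component of the union contains equally many roots of $\chi$ and $\tilde\chi$. The roots can therefore be paired to within $2K\rho$. Equation~(\ref{scan}) then pairs the beams to within $2K\rho/c_0$, which gives
\begin{equation}
d(\theta,\theta')\leq C\eta^{1/q}.
\label{stable}
\end{equation}
If $\rho>\sigma$, then $\eta$ exceeds a fixed constant, and Eq.~(\ref{stable}) holds because $X$ is bounded.

The third step adds the counting noise. The least-squares fit obeys $\|M(\hat\theta)-M(\theta)\|\leq2\|\hat M-M(\theta)\|$. Since $|A|^2+b$ is bounded, the quantities in Eq.~(\ref{unbiased}) have bounded variances, and $\langle\|\hat M-M(\theta)\|^2\rangle\leq C/N$. Equation~(\ref{stable}) and Jensen's inequality give $\langle d^2\rangle\leq CN^{-1/q}$, which proves Eq.~(\ref{main}).

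Real detectors saturate, but Eq.~(\ref{main}) can still be reached if only the outcomes $0,1,\dots,K-1$ and ``$K$ or more'' are distinguished. From Eq.~(\ref{pk}),
\begin{equation}
\sum_kp_kz^k=e^{b(z-1)}\sum_{m\geq0}M_m\frac{(z-1)^m}{m!}.
\end{equation}
Each $p_k$ is an entire symmetric function of the $I_j$, and hence an analytic function of $M_1,\dots,M_K$. By homogeneity, the higher moments contain no terms linear in these variables. A variation $\delta M$ at zero irradiance that leaves $p_0,\dots,p_{K-1}$ unchanged therefore makes $\sum_{m=1}^K\delta M_m(z-1)^m/m!$ a constant multiple of $z^K$. This polynomial vanishes at $z=1$, so $\delta M=0$. By the inverse function theorem, the moments are Lipschitz functions of $p_0,\dots,p_{K-1}$ at low irradiance. It thus suffices to place the window in the wings of the beams and fit these probabilities instead of the moments, at the cost of a different constant.

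\subsection{Resolution Limits}

We now prove the lower bounds in Table~\ref{tab}. They show that the exponent in Eq.~(\ref{main}) is exact for this detector when $b>0$, and that for $q<K$ no measurement can match it with thermal light. All of them hold for the error in the centers alone and for large $N$. We assume $(K+1)\delta<\mu_+-\mu_-$, so that there is room for $K$ distinct brightnesses.

\begin{table}[htbp]
\centering
\caption{Order of the worst-case root-mean-square error of the best estimator over $\Theta(q,\delta)$. The first two rows are lower bounds valid for every $q$. The last two are attained by the scanning fiber.}
\label{tab}
\smallskip
\begin{tabular}{lll}
\hline
Light & Measurement & Error\\
\hline
Non-interfering coherent \cite{AP10} & fiber or mode sorter, $b>0$ & $\geq N^{-1/(4K-2)}$\\
Thermal, weak or bright & any, noise-free & $\geq N^{-1/(2K)}$\\
Phase-randomized coherent & fiber, $b>0$ & $N^{-1/(2q)}$\\
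Phase-randomized coherent, $q=1$ & any & $N^{-1/2}$\\
\hline
\end{tabular}
\end{table}

We use the standard two-point method \cite{AT09}. Suppose the centers of two configurations are a distance $\ell$ apart after the best relabeling, and their data distributions have total variation distance at most $1/2$. Then every estimator has a root-mean-square error of at least $\ell/4$ for one of them. By Pinsker's inequality, a relative entropy of at most $1/2$ is sufficient. We choose the configurations by matching moments, as is done for classical mixtures, where the exponent $1/(4K-2)$ is known \cite{PH18}.

For the third row, give $q$ beams a common brightness and centers $(\Delta\xi_j,0)$. Keep the other beams fixed away from the origin, with brightnesses at least $\delta$ from that value and from each other. Let the $\xi_j$ be the zeros of a polynomial of degree $q$ with simple real zeros. Adding a small constant to the polynomial gives different zeros $\xi_j'$ with the same power sums through order $q-1$. Since $p_k$ is symmetric in the $q$ displacements, its Taylor polynomial of degree $q-1$ is the same for both choices. If $\Lambda\geq1$ bounds $|A|^2+b$, Eq.~(\ref{pk}) gives, uniformly in $\mathbf u$,
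\begin{equation}
|p_k-p_k'|\leq C\Delta^q\,\frac{(k+1)^q\Lambda^k}{k!},\qquad p_k'\geq e^{-\Lambda}\frac{b^k}{k!}.
\end{equation}
The relative entropy per pulse is at most $\sum_k(p_k-p'_k)^2/p'_k\leq C\Delta^{2q}$. For the whole run it is at most $CN\Delta^{2q}$, even if the scan is adaptive. Choosing $\Delta=cN^{-1/(2q)}$ proves the bound.

For the first two rows, take brightnesses inside $(\mu_-,\mu_+)$ with gaps larger than $\delta$, and distinct $\xi_1,\dots,\xi_K$ in $(-1,1)$. The moments $\sum_j\mu_j\xi_j^m$, $m=0,\dots,2K-1$, are local coordinates for $(\mu,\xi)$, because their Jacobian is a confluent Vandermonde determinant multiplied by $\prod_j\mu_j$. A small change of the last moment gives a nearby $(\mu',\xi')$ with
\begin{equation}
\sum_j\mu_j\xi_j^m=\sum_j\mu_j'\xi_j'^{\,m},\qquad m=0,\dots,2K-2 .
\label{match}
\end{equation}
Here $\xi'\neq\xi$, since otherwise the first $K$ equations would force $\mu'=\mu$. With centers $(\Delta\xi_j,0)$ and $(\Delta\xi'_j,0)$, both configurations lie in $\Theta(1,\delta)$, and hence in every $\Theta(q,\delta)$. Their distance $\ell$ is proportional to $\Delta$.

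If the beams do not interfere, the count is Poissonian with mean $\bar k=b+\sum_jI_j$. Equation~(\ref{match}) and Taylor's theorem give $|\bar k-\bar k'|\leq C\Delta^{2K-1}$. The relative entropy per pulse is at most $(\bar k-\bar k')^2/b\leq C\Delta^{4K-2}$, which proves the first row for the fiber. The same estimate applies to each of the finitely many outputs of a spatial mode sorter, provided each has a background $b>0$.

To cover all quantum measurements, we bound the trace distance $\mathcal T$ between the two states of the entire run. Coherent states with amplitudes $E$ and $E'$ have trace distance $(1-e^{-\|E-E'\|^2})^{1/2}\leq\|E-E'\|$. By convexity, two mixtures of coherent states obey
\begin{equation}
\mathcal T^2\leq\left\langle\|E-E'\|^2\right\rangle
\label{couple}
\end{equation}
for any joint distribution of their amplitudes. For the fourth row, we shift one laser beam by $\Delta$ and keep all phases. This gives $\mathcal T^2\leq N\Delta^2\|\partial_x\psi\|^2$, and hence an error of at least $cN^{-1/2}$.

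For thermal light, $a_j=\sqrt{\mu_j}\,z_j$ in Eq.~(\ref{field}), where the $z_j$ are independent circular Gaussian variables of unit variance. We adapt the use of moment matrices in Ref.~\cite{MT19}. By Eq.~(\ref{match}), the vectors $e_m=(\sqrt{\mu_j}\,\xi_j^m)_{j}$, $m=0,\dots,K-1$, have the same inner products as their primed versions. Hence $e_m'=Oe_m$ for a real orthogonal matrix $O$. The vector $z'=Oz$ has the same distribution as $z$, so we may use it to generate $E'$. Since $z'\cdot e_m'=z\cdot e_m$, the expansions of $E$ and $E'$ in $\Delta$ agree through order $K-1$. The Taylor remainder of each shifted $\psi$ has norm at most $\Delta^K\|\partial_x^K\psi\|/K!$. Summing over the run gives
\begin{equation}
\mathcal T^2\leq4N\Delta^{2K}\,\frac{\|\partial_x^K\psi\|^2}{(K!)^2}.
\label{thermal}
\end{equation}
Choosing $\Delta=cN^{-1/(2K)}$ proves the second row, even for joint measurements on all pulses. Equation~(\ref{thermal}) is unchanged if the light is spread over any number of temporal modes, so it includes the weak-source limit of Refs.~\cite{MT16,JR17,EB19}.

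For three or more beams, the advantage goes beyond learning the brightnesses from the statistics. Suppose the $\mu_j$ are known. The moments of orders $1,\dots,K$ are then local coordinates for $\xi$, and we can change only the last. The inner products of the $e_m$ still agree for $m<\lceil K/2\rceil$, so Eq.~(\ref{thermal}) holds with $K$ replaced by $\lceil K/2\rceil$. For $K\geq3$, thermal light therefore has a worst-case error of at least $cN^{-1/4}$ even with known brightnesses.

\subsection{Precision at Zero Separation}

The proof of Eq.~(\ref{main}) does not give a useful value for its constant. To see how much information is available, we replace the fiber by an ideal camera that records the position of every photon in each pulse. We take $b=0$ and a real, circularly symmetric $\psi$, and write $S=\sum_j\mu_j$ and $\kappa=4\|\partial_x\psi\|^2$.

For known phases, the quantum Fisher information matrix of the $x_j$ is $4\,\mathrm{Re}\int\partial_{x_j}E^*\,\partial_{x_l}E\,d^2r$, with phase average $\kappa\mu_j\delta_{jl}$. By convexity, this bounds the information per pulse of every measurement at every separation. It is also the quantum limit for isolated beams. We find that \emph{at zero separation the camera retains a fraction of this limit that stays bounded away from zero as $S$ grows, for any $K$ and any fixed ratios of distinct brightnesses. For two beams with $\mu_1-\mu_2=\epsilon S$ and $0<\epsilon<1$, the information $F_s$ on $s=x_1-x_2$, with all other parameters unknown, satisfies}
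\begin{equation}
\lim_{S\to\infty}\frac{F_s}{F_{\rm iso}}=\frac{\epsilon}{1+\epsilon},\qquad F_{\rm iso}=\frac{\kappa\mu_1\mu_2}{S}=\frac{\kappa S}{4}(1-\epsilon^2).
\label{ratio}
\end{equation}
Two bright coincident beams with a 3:1 ratio thus provide one third of the information of fully separated beams, and a 10:1 ratio gives 45~\%. For weak incoherent sources with an unknown unequal ratio, the corresponding quantum limit is zero \cite{JR17,YY26}.

To derive this, note that $k$ photons arrive at $\mathbf u_1,\dots,\mathbf u_k$ with probability density $\langle e^{-\|E\|^2}\prod_i|E(\mathbf u_i)|^2\rangle/k!$. Place all centers at the origin, and let $a=\sum_ja_j$, $W=|a|^2$, and $p_k=\langle e^{-W}W^k\rangle/k!$. There $\partial_{x_j}|E|^2=-2\,\mathrm{Re}(a^*a_j)\,\psi\,\partial_x\psi$, which integrates to zero. The logarithmic derivative of the density with respect to $x_j$ is therefore
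\begin{equation}
w_j(k)\sum_{i=1}^k\frac{-2\,\partial_x\psi(\mathbf u_i)}{\psi(\mathbf u_i)},\qquad
w_j(k)=\frac{\langle e^{-W}W^{k-1}\,\mathrm{Re}(a^*a_j)\rangle}{k!\,p_k}.
\end{equation}
Given $k$, the terms of the sum are independent, with mean zero and variance $\kappa$. The Fisher information matrix of the $x_j$ is thus
\begin{equation}
F_{jl}=\kappa\sum_{k\geq1}k\,p_k\,w_j(k)\,w_l(k).
\label{fisher}
\end{equation}
Cross terms with the $y_j$ vanish by symmetry. Cross terms with the $\mu_j$ vanish because their logarithmic derivatives depend on $k$ alone.

For general $K$, define
\begin{equation}
H_{mj}=\sum_{k\geq m}\frac{k!\,p_k\,w_j(k)}{(k-m)!}=\left\langle W^{m-1}\mathrm{Re}(a^*a_j)\right\rangle=\frac{\mu_j}{m}\frac{\partial\langle W^m\rangle}{\partial\mu_j},\qquad m\leq K.
\end{equation}
By Eq.~(\ref{log}), $H$ is an invertible triangular matrix times the matrix $(\mu_j^m)$, so it is invertible for distinct brightnesses. The Cauchy--Schwarz inequality gives $v^{\mathsf T}Fv\geq\kappa(Hv)_m^2/\langle k^{2m-1}\rangle$ for every $v$ and $m$. Row $m$ of $H$ scales as $S^m$, while $W\leq KS$ implies $\langle k^{2m-1}\rangle\leq CS^{2m-1}$ for $S\geq1$. Choosing the best $m$ yields $v^{\mathsf T}Fv\geq c\kappa S|v|^2$ for $S\geq1$, with $c$ depending only on $K$ and the brightness ratios.

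For two beams, $\mathrm{Re}(a^*a_{1,2})=(W\pm\epsilon S)/2$, so $w_{1,2}=\frac12\pm\frac12\epsilon S\,p_{k-1}/(kp_k)$. In terms of the midpoint and $s$, Eq.~(\ref{fisher}) has diagonal elements $\kappa S$ and $\kappa\epsilon^2S^2Q/4$ and off-diagonal element $\kappa\epsilon S/2$, with $Q$ defined below. Eliminating the midpoint gives the exact result
\begin{equation}
F_s=\frac{\kappa\epsilon^2S^2}{4}\left(Q-\frac1S\right),\qquad Q=\sum_{k\geq1}\frac{p_{k-1}^2}{kp_k}.
\label{Fs}
\end{equation}
The Cauchy--Schwarz inequality gives $p_{k-1}^2\leq k^2p_k\langle e^{-W}W^{k-2}\rangle/k!$, and hence $Q\leq\langle1/W\rangle$. It also gives
\begin{equation}
Q\geq\frac{\left[\sum_{k\geq1}p_{k-1}/(k+1)\right]^2}{\sum_{k\geq1}kp_k/(k+1)^2}\geq\frac{\langle1/(W+2)\rangle^2}{\langle1/W\rangle}.
\end{equation}
The last step uses Jensen's inequality in the numerator and $\sum_kp_k/(k+1)=\langle(1-e^{-W})/W\rangle$ in the denominator. Since $W=S+S\sqrt{1-\epsilon^2}\cos(\phi_1-\phi_2)$, we have $\langle1/(W+t)\rangle=(\epsilon^2S^2+2St+t^2)^{-1/2}$. Therefore
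\begin{equation}
\frac{\epsilon S}{\epsilon^2S^2+4S+4}\leq Q\leq\frac1{\epsilon S}.
\end{equation}
Equation~(\ref{Fs}) then gives $F_s/S\to\kappa\epsilon(1-\epsilon)/4$, which proves Eq.~(\ref{ratio}).

\section{Discussion}

Ordinary imaging tells beams apart by their positions, which fails as they merge. The roots of Eq.~(\ref{chi}) tell them apart by brightness, which survives at zero separation. That non-Gaussian statistics can separate mixed signals is the principle of independent component analysis \cite{PC94}, and constant-amplitude signals have been used for direction finding with antenna arrays \cite{AL99}. Those methods record the field at several sensors, whereas here one phase-insensitive detector suffices.

The proof of Eq.~(\ref{main}) also shows which other sources will work. For independent phase-insensitive sources with common, known, finite correlation functions $g^{(n)}$, Eq.~(\ref{gen}) holds for the normally ordered moments with $B(t)=\sum_ng^{(n)}t^n/(n!)^2$. The argument needs only that the first $K$ coefficients of $\ln B$ be nonzero. This remains true for lasers with sufficiently small amplitude noise of known distribution. It is true for attenuated $n_0$-photon Fock states, because $B$ is then the Laguerre polynomial $L_{n_0}(-t/n_0)$, whose zeros in $t$ are all negative. It fails for thermal light, where $B=e^t$. For non-interfering single-photon emitters, the factorial moments give the coefficients of $\chi$ directly \cite{JC13}. Equation~(\ref{main}) therefore also extends the two-emitter result of Ref.~\cite{KK22} to any number of emitters, as a bound on the actual error at finite $N$.

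No processing of the mean irradiance can reproduce this behavior. For non-interfering coherent beams, the total count at each fiber position is a sufficient statistic, so the number-resolved profiles of Ref.~\cite{AP10} hold no further information about the centers. With stray light, both they and any post-processed image obey the first row of Table~\ref{tab}. For three unequal beams, halving the worst-case error requires $2^{10}$ times as many photons at that rate, $2^6$ times as many at the rate of the thermal bound, and four times as many at the rate of Eq.~(\ref{main}).

The scheme has limitations. The gain comes from the statistics of the light, so it does not help with thermal objects, and it contradicts none of the known quantum bounds. The beams must overlap in a single temporal mode, whereas the linewidth and pulse length quoted in Ref.~\cite{AP10} correspond to roughly $10^3$ modes. We have not bounded the size of the scan or the growth of the constant in Eq.~(\ref{main}) with $K$, and we expect the latter to be rapid. For two beams known to be equal, noise-free mode sorting \cite{MT16} remains better than the $N^{-1/4}$ obtained here. All results are analytical and await experimental test.

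In conclusion, random relative phases allow a scanning photon-number-resolving detector to separate any number of overlapping laser beams, with no Sparrow limit. With stray light, its worst-case error is of exact order $N^{-1/(2q)}$ when up to $q$ beams may share both position and brightness. Beams of distinct brightness are located at the shot-noise rate at every separation, which no measurement can achieve for thermal light of the same irradiance.

\end{document}
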